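\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{defn}{\bf Definition}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\newcommand{\Xn}{X\langle n\rangle}
\newcommand{\Conf}{\mathrm F}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Bl}{\operatorname{Bl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The polydiagonal compactification]{A short proof of Ulyanov's theorems
on the polydiagonal compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ulyanov showed that blowing up the polydiagonals of $X^n$ in order of
dimension gives a smooth symmetric compactification $\Xn$ of the
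configuration space of a smooth variety~$X$, with normal crossing boundary,
and that in characteristic~0 the symmetric group acts on it with abelian
isotropy subgroups. Both theorems are given short self-contained proofs. The
first comes from cancelling an invertible ideal in a single identity, the
second from summing over the commutator subgroup. The isotropy subgroups turn
out to be all abelian exactly when $n!/2$ is nonzero in the ground field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Conf(X,n)\subset X^n$ be the space of $n$-tuples of distinct points of a
smooth variety~$X$. Fulton and MacPherson embedded it in a smooth variety
$X[n]$, proper over~$X^n$, as the complement of a normal crossing
divisor~\cite{FM}. Ulyanov~\cite{U} built a larger space $\Xn$ by blowing up
all the \emph{polydiagonals}, that is, all intersections of diagonals, from the
smallest to the largest. His main results are the following.
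\begin{list}{$\triangleright$}{}
\item
The centers at each stage are disjoint, so that every stage is smooth and
symmetric under~$\Sym_n$. The boundary of $\Xn$ is a normal crossing divisor
whose strata correspond to chains of partitions
\cite[Theorem~1 and Proposition~1]{U}.
\item
In characteristic~0, every isotropy subgroup of $\Sym_n$ on $\Xn$ is abelian
\cite[Theorem~2]{U}.
\end{list}
They are proved below as Theorems \ref{construction} and~\ref{abelian}, with
no input beyond the charts of one blowup.

The proof of the first result in~\cite{U} follows clean intersections through
the blowups, and then obtains normal crossings by a separate reduction to the
iterated blowup of a flag. Hu extended this argument to arrangements of
subvarieties~\cite{Hu}. Both authors quote the facts about clean intersections
without proof. Li supplies the details, for arbitrary building sets, through a
case analysis of clean and transversal intersections~\cite{Li}. One can also
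use the nested set charts of De Concini and Procesi~\cite{DP}, or the conical
stratifications of MacPherson and Procesi~\cite{MP}.

The present proof keeps Ulyanov's induction on the stage. The statement
carried along is that the ideal sheaves of the polydiagonals satisfy
$$
\cI^\sigma+\cI^\tau=\cI^{\sigma\wedge\tau}.
$$
Blowing up a center contained in all three subvarieties extracts the same
invertible factor from each term, and this factor cancels. Thus two
subvarieties are examined together in coordinates only when one contains the
other. Clean intersections and the reduction to flags drop out, and a single
induction gives disjointness, smoothness and normal crossings. The cancellation
is borrowed from the familiar proof that blowing up an intersection separates
proper transforms \cite[Exercise~II.7.12]{Ha}, \cite[Lemma~1.1]{Vojta}; it
takes the place of \cite[Lemma~2.9(ii),(iii)]{Li}. The factorizations of ideals
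used here also occur in \cite[Sections 4 and~6]{U}, where they come after the
construction.

Ulyanov's proof of the second result represents the points of $\Xn$ by colored
screens, and so depends on his structure theory of the strata. Feichtner and
Kozlov treat the action on~$\mathbb R^n$ by another encoding of
points~\cite{FK}. Borisov and Gunnells~\cite{BG} recover the theorem
over~$\mathbb C$ by mapping $\Xn$ to the outcome of a version of Batyrev's
abelianization algorithm~\cite{Ba}. The shortest earlier route that I know is
to apply a theorem of Reichstein and Youssin \cite[Theorem~4.1]{RY}. That route
uses the normal crossing property, the invariance of the boundary components
through a point, complete reducibility, and the smoothness of fixed loci.

The proof given here uses none of these facts. It needs only that one
polydiagonal, the fixed locus of the commutator subgroup of the isotropy group,
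pulls back to a Cartier divisor. The idea of looking at the fixed locus of a
common kernel of characters is Batyrev's~\cite{Ba}. Since no tangent space
enters, the argument also applies to singular varieties, and it gives the exact
range of characteristics in which the theorem holds.

\subsection*{Standing assumptions}
Varieties over the field $\Bbbk$ are separated and may be reducible. The
variety $X$ is nonempty and smooth of pure dimension $m>0$, and $n\ge2$.
Intersections and preimages are scheme-theoretic, and $\cI(V)$ is the ideal
sheaf of~$V$. Isotropy subgroups are those of geometric points. The
constructions commute with extension of~$\Bbbk$, and the assertions can be
checked after such an extension. So $\Bbbk$ is taken to be algebraically
closed, and points are closed points.

\subsection*{Outline of the paper}
Section~\ref{sec-four} shows the cancellation on an example, and
Section~\ref{sec-partitions} fixes notation. The two theorems are proved in
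Sections \ref{sec-construct} and~\ref{sec-isotropy}.

\section{Four points on a line}
\label{sec-four}

Take $X=\mathbb A^1$ and $n=4$, and follow the diagonals $x_1=x_2$ and
$x_3=x_4$ together with their intersection. One chart of the blowup of the
small diagonal has coordinates $x_1,t,u,v$, where
$$
x_1-x_3=t,\qquad x_1-x_2=tu,\qquad x_3-x_4=tv.
$$
The relation among the three ideals pulls back to $(tu)+(tv)=(tu,tv)$.
Cancelling $t$ leaves $(u)+(v)=(u,v)$, which is the same relation among the
proper transforms.

The second stage blows up $(u,v)$, among other centers. In the chart $u=s$,
$v=sw$, cancelling $s$ leaves $(1)+(w)=(1)$. This is again the same relation,
provided that the transform of a center is understood to be empty. It now says
that the two diagonals have been separated, as the third stage requires.

\section{Partitions and polydiagonals}
\label{sec-partitions}

The notation follows~\cite{U}. For partitions of $\{1,\dots,n\}$, write
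$\pi\le\sigma$ if $\sigma$ refines~$\pi$, and let $\rho(\pi)$ count the blocks
of~$\pi$. The greatest element $\top$ is the partition into singletons. The
meet $\sigma\wedge\tau$ corresponds to the equivalence relation generated by
those of $\sigma$ and~$\tau$. Every chain extends to one of the form
$\pi_1<\dots<\pi_n=\top$ with $\rho(\pi_k)=k$.

The polydiagonal $\Delta^\sigma\subset X^n$ is the closed subscheme defined by
$x_i=x_j$ for all $i$ and $j$ sharing a block of~$\sigma$. It is isomorphic to
$X^{\rho(\sigma)}$, and $\Delta^\top=X^n$. Comparing the defining conditions
gives $\Delta^\sigma\cap\Delta^\tau=\Delta^{\sigma\wedge\tau}$ as schemes, that
is,
\begin{equation}
\label{meet}
\cI(\Delta^\sigma)+\cI(\Delta^\tau)=\cI(\Delta^{\sigma\wedge\tau}).
\end{equation}

\section{The sequence of blowups}
\label{sec-construct}

Put $Y_0=X^n$ and $Y_0^\sigma=\Delta^\sigma$. For $k=1,\dots,n-1$, let $Y_k$
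be the blowup of $Y_{k-1}$ along the union of the \emph{centers} $Y_{k-1}^\pi$,
$\rho(\pi)=k$. Let $Y_k^\sigma\subset Y_k$ be the proper transform of
$Y_{k-1}^\sigma$, meaning the closure of its part outside the centers. Set
$\Xn=Y_{n-1}$.

With this convention $Y_k^\sigma$ is empty if $\rho(\sigma)\le k$. If
$\rho(\sigma)>k$, it has pure dimension $m\rho(\sigma)$ and maps onto
$Y_{k-1}^\sigma$, because the centers have smaller dimension and blowups are
proper. Also $Y_k^\top=Y_k$.

For $\rho(\pi)\le k$, let $D_k^\pi$ be the preimage in $Y_k$ of the center
indexed by~$\pi$, and write $D^\pi=D_{n-1}^\pi$.

\begin{thm}
\label{construction}
\begin{enumerate}
\item
\label{smooth}
The centers at each stage are smooth and pairwise disjoint. Each $Y_k$ is
smooth and carries an action of\/~$\Sym_n$. The map $Y_k\to X^n$ is proper,
equivariant, and an isomorphism over $\Conf(X,n)$.
\item
\label{crossing}
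The $D^\pi$, $\pi\ne\top$, are smooth divisors meeting transversally, with
union $\Xn\smallsetminus\Conf(X,n)$.
\item
\label{chains}
Several $D^\pi$ have a common point if and only if their partitions form a
chain.
\item
\label{cartier}
For $\sigma\ne\top$, the preimage of\/ $\Delta^\sigma$ in $\Xn$ is the Cartier
divisor $\sum_{\pi\le\sigma}D^\pi$.
\end{enumerate}
\end{thm}

\begin{defn}
A closed subvariety $V$ of a smooth variety $W$ is \emph{transversal} to a
family of effective divisors if $V$ is smooth and, at each $w\in V$, the local
equations of the divisors through $w$ have linearly independent differentials
on~$T_wV$.
\end{defn}

For $V=W$ this says that the divisors are smooth and meet transversally. The
only local computation needed is the following classical one, in which $V=Z$
and $V=W$ are both allowed.

\begin{lem}
\label{chart}
Let $Z\subset V$ be closed subvarieties of a smooth variety~$W$, both
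transversal to $D_1,\dots,D_r$, with $Z$ nowhere dense in~$W$. In
$W'=\Bl_ZW$, let $E$ be the exceptional divisor, $V'$ the proper transform
of\/~$V$, and $D_i'$ the preimage of~$D_i$. Then
$$
\cI(V)\,\cO_{W'}=\cI(E)\,\cI(V'),
$$
and $V'$ is transversal to $E,D_1',\dots,D_r'$.
\end{lem}

\begin{proof}
Only a neighborhood of a point of $Z$ matters. Choose \'etale coordinates
$z_1,\dots,z_d$ there in which $\cI(V)=(z_1,\dots,z_a)$ and
$\cI(Z)=(z_1,\dots,z_c)$, $a\le c$. Since $Z$ is transversal, the equations of
the $D_i$ through the point can be taken among $z_{c+1},\dots,z_d$. The $j$-th
chart of the blowup, $j\le c$, has coordinates
$$
t=z_j,\qquad u_i=z_i/t\quad(i\le c,\ i\ne j),\qquad z_{c+1},\dots,z_d,
$$
and $\cI(E)=(t)$. If $j\le a$, then $\cI(V)$ pulls back to $(t)$, and $V'$
misses the chart. If $j>a$, it pulls back to $t\cdot(u_1,\dots,u_a)$, and
$\cI(V')=(u_1,\dots,u_a)$. In this case $V'$, $E$ and the $D_i'$ are cut out by
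disjoint sets of coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
Write $\cI_k^\sigma=\cI(Y_k^\sigma)$. The claim, to be proved by induction
on~$k$, is that for all $\sigma$ and~$\tau$
\begin{gather*}
\cI_k^\sigma+\cI_k^\tau=\cI_k^{\sigma\wedge\tau},
\tag{$\mathrm A_k$}\\
Y_k^\sigma\text{ is transversal to the family of divisors }D_k^\pi,\
\rho(\pi)\le k.
\tag{$\mathrm B_k$}
\end{gather*}
The second statement includes the smoothness of $Y_k=Y_k^\top$. For $k=0$ these
are Eq.~\eqref{meet} and the smoothness of the polydiagonals.

Assume both for $k-1$, and let $\rho(\pi)=k$. The meet $\sigma\wedge\pi$
equals $\pi$ if $\sigma\ge\pi$, and has fewer than $k$ blocks otherwise. So by
$(\mathrm A_{k-1})$,
\begin{equation}
\label{dichotomy}
Y_{k-1}^\sigma\text{ contains }Y_{k-1}^\pi\text{ if }\sigma\ge\pi,
\text{ and is disjoint from it otherwise.}
\end{equation}
In particular the centers are disjoint.

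Away from the centers the blowup changes nothing. It is therefore enough to
work over a neighborhood of $Y_{k-1}^\pi$, and by~\eqref{dichotomy} this can be
chosen to miss all $Y_{k-1}^\sigma$ with $\sigma\not\ge\pi$. For
$\sigma\ge\pi$, Lemma~\ref{chart} applied to
$Y_{k-1}^\pi\subset Y_{k-1}^\sigma$ gives $(\mathrm B_k)$ and
\begin{equation}
\label{factor}
\cI_{k-1}^\sigma\,\cO_{Y_k}=\cI(D_k^\pi)\,\cI_k^\sigma.
\end{equation}
If $\sigma,\tau\ge\pi$, then $\sigma\wedge\tau\ge\pi$ as well, and
$(\mathrm A_k)$ follows by pulling back $(\mathrm A_{k-1})$ and cancelling the
invertible ideal $\cI(D_k^\pi)$. Otherwise both sides of $(\mathrm A_k)$ are
the unit ideal over this neighborhood. This completes the induction.

It remains to read off the four assertions.

(\ref{smooth})
Smoothness and disjointness have been shown. The centers lie over the
complement of $\Conf(X,n)$. At each stage they are permuted by~$\Sym_n$, so the
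action lifts to the next stage.

(\ref{cartier})
By \eqref{dichotomy} and~\eqref{factor}, stage $k$ extracts from the ideal
indexed by $\sigma$ one factor $\cI(D_k^\pi)$ for each $\pi\le\sigma$ with $k$
blocks. What is left at the end is $\cI_{n-1}^\sigma=\cO$.

(\ref{crossing})
This is $(\mathrm B_{n-1})$ for $\sigma=\top$, together with~(\ref{cartier}).

(\ref{chains})
If $k=\rho(\pi)\le\rho(\sigma)$, a point of $D^\pi\cap D^\sigma$ maps into
$Y_{k-1}^\pi\cap Y_{k-1}^\sigma$, so $\pi\le\sigma$ by~\eqref{dichotomy}.
Conversely, let $\pi_1<\dots<\pi_n=\top$ be a maximal chain. Any point of
$Y_{k-1}^{\pi_k}$ lies in $Y_{k-1}^{\pi_{k+1}}$ by~\eqref{dichotomy}, and hence
lifts to $Y_k^{\pi_{k+1}}$. Starting from a point of $\Delta^{\pi_1}$ and
lifting $n-1$ times gives a point of $D^{\pi_1}\cap\dots\cap D^{\pi_{n-1}}$.
\end{proof}

\begin{rem}
By $(\mathrm B_k)$, no earlier divisor $D_k^\pi$ has a component in the
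exceptional divisor of stage~$k$. Thus $D^\pi$ is also the iterated proper
transform of the exceptional divisor over its center, which is how it is
defined in~\cite{U}.
\end{rem}

\begin{corol}
The intersections $\bigcap_{\pi\in\gamma}D^\pi$, for chains $\gamma$ not
containing~$\top$, are smooth of codimension $|\gamma|$ and are the closed
strata of a stratification of~$\Xn$. The identity of\/ $\Conf(X,n)$ extends to
a surjection $\Xn\to X[n]$.
\end{corol}

\begin{proof}
The first assertion follows from (\ref{crossing}) and~(\ref{chains}). The space
$X[n]$ is the closure of $\Conf(X,n)$ in the product of $X^n$ with the blowups
of the small diagonals of the~$X^S$, for all sets $S$ of at least two
labels~\cite{FM}. By~(\ref{cartier}) and the universal property of blowups,
$\Xn$ maps to this product. The map is proper and $\Conf(X,n)$ is dense
in~$\Xn$, so its image is~$X[n]$.
\end{proof}

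\section{Isotropy subgroups}
\label{sec-isotropy}

The next proof uses only one property of $\Xn$ besides the group action: every
polydiagonal other than $X^n$ pulls back to a Cartier divisor.

\begin{thm}
\label{abelian}
If $n!/2\ne0$ in~$\Bbbk$, in particular if\/ $\Bbbk$ has characteristic~$0$,
then the isotropy subgroup in $\Sym_n$ of every point of $\Xn$ is abelian.
\end{thm}

\begin{proof}
Let $G$ be the isotropy subgroup of a point; it acts on the local ring
$(R,\fm)$ of that point. Suppose that $N=[G,G]$ is nontrivial, and let
$\sigma\ne\top$ be the partition into $N$-orbits. The ideal
$I=\cI(\Delta^\sigma)R$ is $G$-stable because $N$ is normal in~$G$, and it is
principal and nonzero by Theorem~\ref{construction}(\ref{cartier}). So $G$ acts
on the line $I/\fm I$ by a character, and $N$ acts on it trivially.

The equations of $\Delta^\sigma$ are $\varphi(x_i)-\varphi(x_{g(i)})$, where
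$g\in N$ and $\varphi$ is a local function on~$X$. Hence some element
$u=f-gf$ of~$I$, with $f\in R$ and $g\in N$, is nonzero modulo $\fm I$. But
$$
|N|\,u\equiv\sum_{h\in N}hu=\sum_{h\in N}hf-\sum_{h\in N}hgf=0\pmod{\fm I}.
$$
Thus $|N|=0$ in~$\Bbbk$. This is impossible, since $N$ consists of even
permutations and so $|N|$ divides $n!/2$.
\end{proof}

\begin{rem}
The same proof works for a singular variety~$X$, with $\Xn$ replaced by the
blowup of $X^n$ along $\prod_{\sigma\ne\top}\cI(\Delta^\sigma)$. Indeed, the
factors of an invertible ideal are invertible.
\end{rem}

The hypothesis on the characteristic cannot be weakened.

\begin{prop}
If\/ $\Bbbk$ has characteristic $p>0$ dividing $n!/2$, then some point of $\Xn$
has a nonabelian isotropy subgroup.
\end{prop}

\begin{proof}
Put $q=p$ if $p$ is odd and $q=4$ if $p=2$, so that $3\le q\le n$. Identify $q$
of the labels with the elements of $\mathbb F_q\subset\Bbbk$. Let $\pi$ have
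this set as its only nonsingleton block, and put $k=\rho(\pi)$. Choose
$x\in\Delta^\pi$ lying on no smaller polydiagonal, and let $T$ be the tangent
space to $X$ at the repeated coordinate of~$x$.

Near $x$, the map $Y_k\to X^n$ is the blowup of~$\Delta^\pi$. Its fiber over
$x$ is the space of lines in $T^q/T$, with $T$ embedded diagonally. For
$\sigma>\pi$, the subvariety $Y_k^\sigma$ meets this fiber in the classes of
the tuples that are constant on blocks of~$\sigma$; the other $Y_k^\sigma$ miss
it. Take $0\ne v\in T$. The tuple $(cv)_{c\in\mathbb F_q}$ has distinct
entries, so its class is untouched by the later blowups and is a point
of~$\Xn$. A permutation $c\mapsto\alpha c+\beta$ of the labels changes the
tuple by a dilation and a translation, and therefore fixes this point. These
permutations form a nonabelian group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
V.~V. Batyrev, \emph{Canonical abelianization of finite group actions},
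arXiv:math/0009043.

\bibitem{BG}
L.~A. Borisov and P.~E. Gunnells, \emph{Wonderful blowups associated to group
actions}, Selecta Math. (N.S.) \textbf{8} (2002), 373--379;
arXiv:math/0009051.

\bibitem{DP}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{FK}
E.~M. Feichtner and D.~N. Kozlov, \emph{Abelianizing the real permutation
action via blowups}, Int. Math. Res. Not. (2003), no.~32, 1755--1784;
arXiv:math/0305145.

\bibitem{FM}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration
spaces}, Ann. of Math. (2) \textbf{139} (1994), 183--225.

\bibitem{Ha}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics~52,
Springer, 1977.

\bibitem{Hu}
Y.~Hu, \emph{A compactification of open varieties}, Trans. Amer. Math. Soc.
\textbf{355} (2003), 4737--4753; arXiv:math/9910181.

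\bibitem{Li}
L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties},
Michigan Math.~J. \textbf{58} (2009), 535--563; arXiv:math/0611412.

\bibitem{MP}
R.~MacPherson and C.~Procesi, \emph{Making conical compactifications
wonderful}, Selecta Math. (N.S.) \textbf{4} (1998), 125--139.

\bibitem{RY}
Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups
and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar
and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056;
arXiv:math/9903162.

\bibitem{U}
A.~P. Ulyanov, \emph{Polydiagonal compactification of configuration spaces},
J. Algebraic Geom. \textbf{11} (2002), 129--159; arXiv:math/9904049.

\bibitem{Vojta}
P.~Vojta, \emph{Nagata's embedding theorem}, arXiv:0706.1907.

\end{thebibliography}

\end{document}
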